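\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf THE HYPERSYMPLECTIC FLOW WITH A CONTINUOUS SYMMETRY}\footnote{Keywords: hypersymplectic structures, $G_2$-Laplacian flow, maximum principle, adjoint solutions, De Giorgi estimates.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\small
The hypersymplectic flow is shown to exist for all time, and to converge to a flat hyperk\"ahler triple, whenever the initial triple has a continuous symmetry. Three estimates are also established with no symmetry assumption: the matrix of wedge products of the triple stays bounded, the flow is immortal if this matrix starts close to a constant, and a finite-time singularity forces the forms to be unbounded.
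\end{abstract}

\section{Introduction}

A hypersymplectic structure on a $4$-manifold is a triple of closed $2$-forms, all of whose non-zero linear combinations are symplectic. Donaldson \cite{D1} asked whether such a triple on a closed manifold can be deformed to a hyperk\"ahler one in its cohomology class. Fine and Yao \cite{FY1,FY2} introduced a canonical candidate for this deformation, the hypersymplectic flow. It is a dimensional reduction of Bryant's Laplacian flow of closed $G_2$-structures \cite{Br}, and also of the Laplacian coflow \cite{Pe}. The basic open problem about it is whether it always exists for all time and converges. The flow extends as long as its torsion is bounded \cite{FY1}. Convergence is known near a hyperk\"ahler triple, as a special case of \cite{LW2,LL}. For large data, it is known in two cases: triples of K\"ahler type, where the flow is a scalar Monge--Amp\`ere flow \cite{PS}, and $T^3$-invariant triples on $T^4$, where it is a system in one space variable \cite{HWY,FHY1}. For triples invariant under a single circle, Fine, He and Yao \cite{FHY2} answered Donaldson's question by a direct construction, which does not address the flow.

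\smallskip
The goal of this paper is to solve the problem for every triple with a continuous symmetry. The flow is then a system in three space variables, and no smallness is assumed. On the way we obtain several estimates valid for arbitrary triples. The general problem, in particular on the $K3$ surface, is not settled here.

\smallskip
The hypersymplectic flow resembles the Anomaly flow of Phong, Picard and Zhang \cite{PPZ}. There the unknown is a closed form which moves by exact forms. The metric is an algebraic root of it, with a conformal factor read off from a determinant, and the linear relations imposed by closedness supply the sign needed for parabolicity. Here we use closedness twice. First, it imposes a linear relation on the torsion, and this turns out to be exactly enough for a maximum principle. Second, with a circle symmetry the triple becomes one positive matrix field $\sigma$, and the conformal factor is the root $V=(\det\sigma)^{1/3}$. Closedness then says that $V$ solves a linear elliptic equation at each time, and this controls the degeneracy of the flow.

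\section{The hypersymplectic flow}

Let $X$ be a closed connected oriented $4$-manifold, and let $\om=(\om_1,\om_2,\om_3)$ be a hypersymplectic triple inducing its orientation. A volume form $\mu$ and a positive definite matrix $Q$ are defined by
\begin{equation}
\om_i\wedge\om_j=2Q_{ij}\,\mu,\qquad \det Q=1 .
\end{equation}
There is a unique metric $g$ with volume form $\mu$ for which the $\om_i$ are self-dual. It is hyperk\"ahler if $Q$ is constant. The hypersymplectic flow is
\begin{equation}\label{flow}
\p_t\om=d\tau,\qquad \tau=Q\,d^*(Q^{-1}\om).
\end{equation}
Let $(Q^{ij})$ be the inverse of $Q$, and set
\[
|\tau|^2=Q^{ij}\langle\tau_i,\tau_j\rangle,\quad
G=\tr(Q^{-1}dQ\otimes Q^{-1}dQ),\quad E={\rm tr}_gG,\quad L=\p_t-\Delta_g .
\]
Thus $E$ is the energy density of $Q$, viewed as a map to the symmetric space ${\cal P}=SL(3,\R)/SO(3)$, whose curvature is non-positive. A constant matrix $A\in SL(3,\R)$ acts on solutions by $\om\mapsto A\om$, $Q\mapsto AQA^T$, $\tau\mapsto A\tau$, and leaves $g$, $|\tau|^2$ and $E$ unchanged. We can therefore {\it normalize} $Q$ to be the identity $I$ at any chosen point.

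\smallskip
We use three results from \cite{FY1}, where the squared norm of the torsion tensor is our $\frac12|\tau|^2$.

\smallskip
(F1) For any smooth initial triple there is a unique solution on a maximal interval $[0,T)$. This rests on \cite{BX}.

(F2) If $T<\infty$, then $|\tau|$ is unbounded on $X\times[0,T)$.

(F3) The following evolution equations hold:
\begin{align}
LQ_{ij}&=-Q^{kl}\langle dQ_{ik},dQ_{lj}\rangle+\langle\tau_i,\tau_j\rangle-\tfrac13|\tau|^2Q_{ij},\label{evQ}\\
\p_tg&=-2Ric+\tfrac12G+Q^{ij}\tau_i\otimes\tau_j-\tfrac13|\tau|^2g,\label{evg}\\
\p_t\mu&=\tfrac13|\tau|^2\mu .\label{evmu}
\end{align}
They are the components of the evolution of the $G_2$-metric $Q_{ij}dy^idy^j+g$ on $T^3\times X$ under the Laplacian flow \cite{Br,LW1}.

\smallskip
Our first theorem requires no symmetry.

\begin{theorem}\label{Th1}
Let $\om(t)$, $t\in[0,T)$, be a maximal solution of (\ref{flow}).

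\smallskip
{\rm (a)} For each $a\in\R^3$, the quantity $\max_X Q_{ij}a^ia^j$ is non-increasing. In particular, if $Q\leq\Lambda I$ at $t=0$, then $\Lambda^{-2}I\leq Q\leq\Lambda I$ on $X\times[0,T)$. Moreover,
\begin{equation}\label{total}
\int_0^T\!\!\int_XE\,\mu\,dt\leq C(\Lambda)\,{\rm Vol}(X,g(0)).
\end{equation}

{\rm (b)} There are absolute constants $\e_0,C_0>0$ such that, if $Q\leq(1+\e)I$ at $t=0$ for some $\e\in(0,\e_0]$, then $T=\infty$ and $E\leq C_0\e^2/t$.

\smallskip
{\rm (c)} If $T<\infty$, then $|\om(t)|_{g(0)}$ is unbounded on $X\times[0,T)$.
\end{theorem}

In \cite{FY1}, the bound on $Q$ is deduced from an assumed bound on the torsion, while Part (a) is unconditional. In Part (b), the constants depend neither on $X$ nor on the initial metric, which need not be close to any hyperk\"ahler metric.

\smallskip
The main result is the following.

\begin{theorem}\label{Th2}
Assume that $\om(0)$ is preserved by a vector field which is not identically zero. Then $T=\infty$, and $\om(t)$ converges to a flat hyperk\"ahler triple in the cohomology class of $\om(0)$. The convergence is exponential in every $C^k$ norm.
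\end{theorem}

No diffeomorphisms are needed to obtain the limit. In what follows, $C$ and $c$ are positive constants which may change from line to line, and $f\simeq h$ means $ch\leq f\leq Ch$.

\section{Proof of Theorem \ref{Th1}, Parts (a) and (b)}

\subsection{The linear relation satisfied by the torsion}

Replacing $\om$ by $-\om$ if necessary, we may assume that, at a point where $Q=I$, any unit covector $e^0$ extends to an oriented orthonormal coframe with
\begin{equation}\label{frame}
\om_1=e^{01}+e^{23},\qquad \om_2=e^{02}+e^{31},\qquad \om_3=e^{03}+e^{12}.
\end{equation}
The operators $I_k\alpha=*(\alpha\wedge\om_k)$ on $1$-forms are then anticommuting orthogonal complex structures, with $I_ke^0=e^k$.

\begin{lemma}\label{alg}
At a point where $Q=I$, set $q_{ik}=dQ_{ik}$. Then $|\tau|^2\leq3E$, and for each $i$,
\begin{equation}\label{key}
LQ_{ii}\leq\frac12\Big(\sum_k|q_{ik}|\Big)^2-\sum_k|q_{ik}|^2 .
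\end{equation}
\end{lemma}

\proof Since $\om$ is closed and self-dual, and $d^*=-*d\,*$, we have
\begin{equation}\label{tau}
\tau=*(dQ\,Q^{-1}\wedge\om).
\end{equation}
At the given point this reads $\tau_i=\sum_kI_kq_{ik}$. Hence $|\tau_i|\leq\sum_k|q_{ik}|$ and $|\tau|^2\leq 3E$. The matrix $q$ is symmetric and trace-free, so
\[
\sum_iI_i\tau_i=\sum_{i,k}I_iI_kq_{ik}=-\sum_iq_{ii}=0 .
\]
Thus each $|\tau_i|$ is at most the sum of the other two, which gives $|\tau|^2\geq\frac32|\tau_i|^2$. By (\ref{evQ}),
\[
LQ_{ii}=-\sum_k|q_{ik}|^2+|\tau_i|^2-\tfrac13|\tau|^2\leq-\sum_k|q_{ik}|^2+\tfrac12|\tau_i|^2,
\]
and (\ref{key}) follows. \qed

\subsection{Proof of Theorem \ref{Th1}, Part (a)}

At a spatial maximum of $Q_{ij}a^ia^j$, normalize so that $Q=I$ and $a$ is a multiple of $(1,0,0)$. Then $q_{11}=0$, and (\ref{key}) gives
\[
LQ_{11}\leq-\tfrac12\big(|q_{12}|-|q_{13}|\big)^2\leq0 .
\]
So the maximum is non-increasing. The lower bound on $Q$ follows from $\det Q=1$.

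From now on, $Q$ takes its values in the compact set ${\cal K}=\{P\in{\cal P}:P\leq\Lambda I\}$. To prove (\ref{total}), and for later use, we need strict subsolutions centered at any point of ${\cal K}$.

\begin{lemma}\label{convex}
There are constants $p,A$ depending only on $\Lambda$ such that, for every $P\in{\cal K}$, the function $\psi_P=A\,\big(\tr (P^{-1}Q)^p-3\big)$ satisfies
\[
L\psi_P\leq-3E,\qquad \psi_P\simeq|Q-P|^2 .
\]
\end{lemma}

\proof After a constant change we can take $P=I$. The ratios of the eigenvalues $\lambda_i$ of $Q$ are then at most $\kappa=\Lambda^6$. At a given point, rotate so that $Q$ is diagonal, and write $dQ_{ij}=\sqrt{\lambda_i\lambda_j}\,q_{ij}$. Lemma \ref{alg} and Young's inequality give
\[
\lambda_i^{-1}LQ_{ii}\leq\frac{\kappa-1}2|q_{ii}|^2+\frac1\kappa\sum_{j\neq i}|q_{ij}|^2 .
\]
For an integer $p\geq\kappa+2$, we have
\[
\frac1pL\,\tr Q^p=\sum_i\lambda_i^{p-1}LQ_{ii}-\sum_{i,j}\sum_{m=1}^{p-1}\lambda_i^m\lambda_j^{p-m}|q_{ij}|^2 .
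\]
The sum over $m$ equals $(p-1)\lambda_i^p$ if $i=j$. If $i\neq j$, its two extreme terms add up to at least $\kappa^{-1}(\lambda_i^p+\lambda_j^p)$. Therefore
\[
\frac1pL\,\tr Q^p\leq-\sum_i\lambda_i^p\Big(|q_{ii}|^2+\frac1\kappa\sum_{j\neq i}|q_{ij}|^2\Big)\leq-cE ,
\]
and it suffices to take $A$ large. For the second assertion, write $Q=\exp Y$ with $Y$ trace-free. Then $\tr\exp(pY)-3\simeq|Y|^2$ for bounded $Y$. \qed

Set $U_P=\exp\psi_P$. Each of these functions satisfies
\begin{equation}\label{U}
1\leq U\leq C,\qquad LU\leq-2EU .
\end{equation}
By (\ref{evmu}) and $\frac13|\tau|^2\leq E$, we get $\frac d{dt}\int U\mu\leq-\int E\mu$. This proves (\ref{total}).

\subsection{Proof of Theorem \ref{Th1}, Part (b)}

Let $H$ be the Hessian of the map $Q:X\to{\cal P}$. We claim that, for an absolute constant $K$,
\begin{equation}\label{bochner}
LE\leq-|H|^2+KE^2 .
\end{equation}
Indeed, (\ref{evQ}) is the harmonic map heat flow with the additional term $S_{ij}=\langle\tau_i,\tau_j\rangle-\frac13|\tau|^2Q_{ij}$. Since ${\cal P}$ has non-positive curvature, the Bochner formula \cite{ES} gives
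\[
LE\leq-2|H|^2+2\langle dQ,\na S\rangle-\langle\p_tg+2Ric,G\rangle .
\]
By (\ref{evg}), the last term is at most $CE^2$ in absolute value.

To estimate $\na S$, normalize $Q=I$ at a point. Then $\hat\om=Q^{-1/2}\om$ is an orthonormal frame of $\Lambda^+$, up to a constant factor, and $|d\hat\om|\leq C\sqrt E$ at that point. Write $\na\hat\om_i=\epsilon_{ijk}\alpha_j\otimes\hat\om_k$, so that $*d\hat\om_i=\epsilon_{ijk}I_k\alpha_j$. This linear map of $\alpha$ is injective: on its kernel, any two of the forms $I_j\alpha_j$ are opposite to each other, so all three vanish. Hence $|\na\om|\leq C\sqrt E$. By (\ref{tau}), $|\na\tau|\leq C(|H|+E)$, and so $|\na S|\leq C\sqrt E\,(|H|+E)$. This proves (\ref{bochner}).

\smallskip
The next lemma is a Bernstein estimate, of the type familiar for harmonic maps with small image.

\begin{lemma}\label{bern}
There are absolute constants $\e_0,C_0$ with the following property. Let $0<\e\leq\e_0$. On any region of space-time where $Q\leq(1+\e)I$, there is a smooth function $W$ with
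\[
E\leq W\leq2E,\qquad LW\leq-\frac{W^2}{C_0\e^2}.
\]
\end{lemma}

\proof Let $f=\tr Q-3$. Since $\det Q=1$, we have $|Q-I|\leq C\e$. Thus $0\leq f\leq C_1\e^2$ and $|\na f|\leq C_1\e\sqrt E$, for an absolute constant $C_1\geq1$. Taking the trace of (\ref{evQ}) gives, for $\e_0$ small,
\begin{equation}\label{Lf}
Lf\leq-(1-C\e)E\leq-\tfrac12E .
\end{equation}
Set $b=32C_1^2\e^2$ and $W=(1+f/b)E$. Using $|\na E|\leq2\sqrt E\,|H|$, we find
\[
LW\leq-|H|^2+2KE^2-\frac{E^2}{2b}+\frac{4C_1\e}{b}E|H|
\leq\Big(2K-\frac1{2b}+\frac1{8b}\Big)E^2 .
\]
If $\e_0$ is small, the right hand side is at most $-E^2/4b\leq-W^2/16b$. \qed

By Part (a), the inequality $Q\leq(1+\e)I$ is preserved. Lemma \ref{bern} and the maximum principle give $E\leq C_0\e^2/t$. Since $|\tau|^2\leq3E$, (F2) implies $T=\infty$.

\section{Triples with a circle symmetry}\label{circle}

In this section we assume the hypothesis of Theorem \ref{Th2}. The automorphisms of $\om(0)$ form a closed subgroup of positive dimension in the isometry group of $g(0)$, so they contain a circle. Let $v$ be its generator, with period $2\pi$. By uniqueness, $v$ preserves $\om(t)$ for all $t$.

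\subsection{The relation $\sigma=VQ$}

The following description of a fixed invariant triple is of Gibbons--Hawking type, and is not new; see \cite{D2,FHY2}. We include it in order to follow its dependence on time.

At a zero of $v$, the skew endomorphism $\na v$ is non-zero and fixes each $\om_i$. It is therefore anti-self-dual, with negative Pfaffian. So the zeros are isolated, and Bott's residue formula \cite{Bo}, $\sum 1/{\rm Pf}(\na v)=0$, shows that there are none. The closed $1$-forms $\xi^i=\iota_v\om_i$ are then pointwise independent. An element of the circle which fixes a point also fixes $v$ and the $\xi^i$ there, so it is the identity. Hence the action is free. The $\xi^i$ form a closed coframe on $X/S^1$, and at $t=0$ they identify it with a torus $\R^3/\Gamma$.

Since $\p_t\xi^i=-d(\tau_i(v))$, we can define $x(t):X\to\R^3/\Gamma$ by
\[
dx^i=\xi^i,\qquad \p_tx^i=-\tau_i(v).
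\]
The induced map on $X/S^1$ is a covering homotopic to a diffeomorphism, so it is a diffeomorphism for each $t$. We use $(x,t)$ as coordinates for invariant functions. We write $\p_i$ for $\p/\p x^i$, and $u_t$ for the time derivative at fixed $x$.

Set $V=|v|^{-2}$, $\theta=Vv^\flat$, and $\star dx^1=dx^2\wedge dx^3$ cyclically. Normalizing $Q=I$ and taking $e^0=v^\flat/|v|$ in (\ref{frame}), we have $dx^i=|v|e^i$. By $SL(3,\R)$-equivariance it follows that, in general,
\begin{equation}
\om_i=\theta\wedge dx^i+\sigma_{ij}\star dx^j,\qquad\sigma=VQ,\qquad
g=V^{-1}\theta^2+VQ^{ij}dx^idx^j ,
\end{equation}
and $\mu=V\theta\wedge dx^1\wedge dx^2\wedge dx^3$. Thus $V=(\det\sigma)^{1/3}$. The equations $d\om_i=0$ and $d(d\theta)=0$ become
\begin{equation}\label{adjoint}
d\theta=-\p_j(VQ_{ij})\star dx^i,\qquad \p_i\p_j(VQ_{ij})=0 .
\end{equation}
Evaluating $\tau_i=\sum_kI_kq_{ik}$ on $v$ gives, again by equivariance,
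\begin{equation}\label{tauv}
\tau_i(v)=-V^{-1}\p_jQ_{ij}.
\end{equation}
For an invariant function $u$, we have therefore $\p_tu=u_t+V^{-1}(\p_iQ_{ij})\p_ju$ and $\Delta u=V^{-1}\p_i(Q_{ij}\p_ju)$. Hence
\begin{equation}\label{Lx}
Lu=u_t-V^{-1}Q_{ij}\p_i\p_ju,\qquad |\na u|^2=V^{-1}Q_{ij}\p_iu\,\p_ju .
\end{equation}
By Theorem \ref{Th1}(a), the only possible degeneracy of $L$ comes from $V$.

\subsection{Estimates for the root $V$}

We lift all functions to $\R^3$, and denote by $(f)_B$ the average of $f$ over a ball $B$.

\begin{lemma}\label{weight}
There are $\nu>3/2$ and $\delta_0>0$ such that, at all times and for all balls $B\subset\R^3$,
\begin{equation}\label{RH}
(V^\nu)_B^{1/\nu}\leq C\,(V)_B,\qquad (V^{-\delta_0})_B^{-1/\delta_0}\geq c\,(V)_B .
\end{equation}
Furthermore $V\geq c$ and $\int_{\R^3/\Gamma}V\,dx\leq C$. All constants are independent of $t$.
\end{lemma}

\proof We use the following theorem of Fabes and Stroock \cite{FS}. If $(a_{ij})$ is smooth and uniformly elliptic on $\R^n$, and $w\geq0$ solves $\p_i\p_j(a_{ij}w)=0$, then
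\[
(w^{n/(n-1)})_B^{(n-1)/n}\leq C\,(w)_B
\]
for all balls, with $C$ depending only on $n$ and the ellipticity constants. It applies to $V$, by (\ref{adjoint}) and Theorem \ref{Th1}(a). Gehring's lemma \cite{Ge} raises the exponent $3/2$ to some $\nu>3/2$. The second inequality in (\ref{RH}) holds because a weight with a reverse H\"older inequality belongs to some Muckenhoupt class $A_p$ \cite{CF}.

Since $\tr Q\geq3$, the volume of $X$ is at most $\frac16\sum_i\int\om_i^2$, which is independent of $t$. This bounds $\int V\,dx$.

Finally, $v$ is Killing, so $\Delta|v|^2=|dv^\flat|^2-2Ric(v,v)$. Also $G(v,v)=0$. By (\ref{evg}),
\[
L|v|^2=-|dv^\flat|^2+Q^{ij}\tau_i(v)\tau_j(v)-\tfrac13|\tau|^2|v|^2 .
\]
At a spatial maximum of $|v|^2$, normalize $Q=I$. There $dV=0$, so (\ref{adjoint}) gives $dv^\flat=-\p_jQ_{ij}\star dx^i$. Since $|\star dx^i|=V^{-1}$, the first two terms above cancel by (\ref{tauv}). Hence $\max|v|^2$ is non-increasing, and $V\geq c$. \qed

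\section{Continuity of $Q$}

We treat two situations together.

\smallskip
{\it Case I.} The metrics $g(t)$ are uniformly equivalent to $g(0)$. Here $d=4$, and $x$ denotes the coordinates of a fixed finite atlas, chosen so that every point is the center of a coordinate ball of a fixed radius. We set $V=\sqrt{\det g}$, $a^{ij}=Vg^{ij}$ and $b^j=0$.

\smallskip
{\it Case II.} The triple has a circle symmetry. Here $d=3$, and $x,V$ are as in \S\ref{circle}. We set $a^{ij}=Q_{ij}$ and $b^j=\p_iQ_{ij}$. All functions are invariant.

\smallskip
In both cases $(a^{ij})$ is uniformly elliptic, $EV\simeq|\p Q|^2$, $V\geq c$, and (\ref{RH}) holds with $\nu>d/2$. The second inequality in (\ref{RH}) implies the doubling property $(V)_{2B}\leq C(V)_B$. Integrals in this section are taken with respect to $dx$ or $dx\,dt$.

\begin{proposition}\label{cont}
In either case, given $\e>0$ and $t_1\in(0,T)$, there is $r_*>0$ with the following property. For every $x_0$ and every $t_0\in[t_1,T)$, there is $P\in{\cal K}$ such that $|Q-P|\leq\e$ on $B_{r_*}(x_0)\times[t_0-r_*^2,t_0]$.
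\end{proposition}

The strategy comes from the regularity theory of harmonic maps into convex regions \cite{Ca,GH}: a Harnack-type argument for a strict subsolution produces a scale at which the energy is small. The scalar tools are those of De Giorgi and Moser \cite{DG,Mo}. The additional difficulty is the weight $V$, which depends on time and is not known to be bounded above in Case II.

\subsection{The energy inequality and intrinsic cylinders}

Let $\eta(x,t)\geq0$ have compact support in space. By (\ref{evmu}), for any function $F$,
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int F\eta^2V={}&\int\eta^2\big(LF+\tfrac13|\tau|^2F\big)V\\
&+\int(Fb^j-a^{ij}\p_iF)\,\p_j\eta^2+\int F\,(\eta^2)_t\,V .
\end{split}
\end{equation}
Let $U$ satisfy (\ref{U}). Let $\Phi$ be convex and $C^{1,1}$, with $0\leq\Phi(u)\leq u\Phi'(u)$ on the range of $U$. For $F=\Phi(U)$, we have
\[
LF+\tfrac13|\tau|^2F\leq-\Phi''|\na U|^2-E\Phi' .
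\]
Hence
\begin{equation}\label{M}
\begin{split}
\frac d{dt}\int\Phi\,\eta^2V&+c\int\eta^2\big(\Phi''|\p U|^2+\Phi'|\p Q|^2\big)\\
&\leq C\int\eta|\p\eta|\big(\Phi'|\p U|+\Phi|\p Q|\big)+\int\Phi\,(\eta^2)_t\,V .
\end{split}
\end{equation}
Take $\Phi=w^2$, with $w=(U-k)_+$ and $k\geq0$. Since $w\leq C$, Young's inequality gives
\begin{equation}\label{cacc}
\frac d{dt}\int w^2\eta^2V+c\int\eta^2|\p w|^2\leq C\int w^2\big(|\p\eta|^2+|\eta\eta_t|V\big).
\end{equation}
Take instead $\Phi(u)=u$, $U=U_P$ and $\eta=\eta(x)$. Since $|\p U_P|\leq C|\p Q|$, we obtain
\begin{equation}\label{energy}
\frac d{dt}\int U_P\eta^2V+c\int\eta^2|\p Q|^2\leq C\int|\p\eta|^2 .
\end{equation}

Fix $(x_0,t_0)$, and let $V_r$ be the average of $V(\cdot,t_0)$ over $B_r=B_r(x_0)$.

\begin{lemma}\label{mass}
There is $c_0>0$ such that $(V(\cdot,t))_{B_r}\simeq V_r$ for all $t\geq0$ in the interval $[t_0-c_0r^2V_r,t_0]$.
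\end{lemma}

\proof In Case I, $V\simeq1$ and there is nothing to prove. In Case II, let $\eta$ be a standard cutoff supported in $B_{2r}$ and equal to $1$ on $B_r$. Set $m(t)=\int\eta^2V$. By doubling, $m(t)\simeq r^3(V(\cdot,t))_{B_r}$. The identity (\ref{identity}) with $F=1$ gives
\[
m'\geq-\int Q_{ij}\p_i\p_j\eta^2\geq-Cr .
\]
Together with (\ref{energy}), this shows that for $t\leq t_0$,
\[
m(t)\leq m(t_0)+Cr(t_0-t),\qquad m(t_0)\leq Cm(t)+Cr(t_0-t).
\]
The lemma follows for $c_0$ small. \qed

Define the cylinder $Z_r=B_r\times[t_0-c_0r^2V_r,t_0]$. By (\ref{RH}) and H\"older's inequality,
\begin{equation}\label{nest}
(\rho r)^2V_{\rho r}\leq C\rho^\beta r^2V_r\quad(0<\rho\leq1),\qquad \beta=2-d/\nu>0 .
\end{equation}
In particular, there is $r_0>0$ depending on $t_1$ such that $Z_r$ lies in the domain of the flow whenever $r\leq r_0$ and $t_0\geq t_1$.

To {\it normalize} $Z_r$, we rescale it to $B_1\times[-1,0]$ and replace $V$ by $V/(c_0V_r)$. The inequalities (\ref{M})--(\ref{energy}) are unchanged. By Lemma \ref{mass} and (\ref{RH}), on each time slice we have
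\begin{equation}\label{norm}
\int_{B_1}(V^\nu+V^{-\delta_0})\leq C .
\end{equation}
H\"older's inequality then gives $\gamma\in(0,1)$ such that, for $0\leq f\leq1$,
\begin{equation}\label{compare}
\int_{B_1}fV\leq C\Big(\int_{B_1}f\Big)^\gamma,\qquad\int_{B_1}f\leq C\Big(\int_{B_1}fV\Big)^\gamma .
\end{equation}
Let $Z_r'$ and $Z_r''$ be the subsets of $Z_r$ which correspond to $B_{1/4}\times[-\frac12,0]$ and $B_{1/8}\times[-\frac14,0]$.

\subsection{Two lemmas on subsolutions}

\begin{lemma}\label{sup}
Let $w\geq0$ be a Lipschitz function on a normalized cylinder $Z_r$, and assume that $(w-k)_+$ satisfies (\ref{cacc}) for all $k\geq0$. Then
\[
\sup_{Z_r''}w^2\leq C\iint_{Z_r'}w^2(1+V).
\]
\end{lemma}

\proof Let $\chi>1$ and $1/s=2/d-(\chi-1)$. For $f\geq0$ compactly supported in $B_1$, H\"older's inequality gives
\[
\int f^{2\chi}(1+V)\leq\Big(\int f^2V\Big)^{\chi-1}\|f\|^2_{L^{2d/(d-2)}}\,\|(1+V)V^{1-\chi}\|_{L^s}.
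\]
Since $\nu>d/2$, (\ref{norm}) bounds the last factor if $\chi$ is close to $1$. By the Sobolev inequality,
\begin{equation}\label{sob}
\iint f^{2\chi}(1+V)\leq C\Big(\sup_t\int f^2V\Big)^{\chi-1}\iint|\p f|^2 .
\end{equation}
Let $D_j$ be cylinders decreasing from $Z_r'$ to $Z_r''$, with gaps comparable to $2^{-j}$. For $\ell>0$, set
\[
w_j=(w-\ell+2^{-j}\ell)_+,\qquad Y_j=\iint_{D_j}w_j^2(1+V).
\]
Apply (\ref{cacc}) and (\ref{sob}) to $w_j$, with a cutoff equal to $1$ on $D_{j+1}$ which vanishes near the parabolic boundary of $D_j$. Since $w_{j+1}^2\leq(2^{j+1}/\ell)^{2\chi-2}w_j^{2\chi}$, we obtain
\[
Y_{j+1}\leq C^{j+1}\ell^{2-2\chi}Y_j^\chi .
\]
Hence $Y_j\to0$ as soon as $\ell^2$ exceeds a large constant times $Y_0$, and then $w\leq\ell$ on $Z_r''$. \qed

In the next lemma, $U=U_P$ for one fixed $P\in{\cal K}$.

\begin{lemma}\label{small}
Given $\delta>0$, there are $\rho,h\in(0,\frac12)$ such that $Z_{\rho r}\subset Z_r$ and the following holds. If $\sup_{Z''_{\rho r}}U\geq\sup_{Z_r}U-h$, then, with $Z_r$ normalized,
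\[
\int_{-1}^0\int_{B_{1/2}}|\p Q|\leq\delta .
\]
\end{lemma}

\proof Set $M=\sup_{Z_r}U$ and $N=\log(1/h)$. We shall take $\rho$ small, and then $N$ large. The constants $c_1,c_2,\eta_0,C_\rho$ may depend on $\rho$, but not on $h$.

Apply Lemma \ref{sup} on $Z_{\rho r}$ to $w=(U-M+2h)_+$. We have $w\leq2h$, and $\sup_{Z''_{\rho r}}w\geq h$. In view of (\ref{compare}), the set $\{U>M-2h\}$ occupies a definite fraction of $B_{\rho r}$ at some time $t_*$ in $Z_{\rho r}$. From now on we normalize $Z_r$. Then $|t_*|\leq C\rho^\beta$ by (\ref{nest}), and the set just found has measure at least $c\rho^d$.

Let $\eta$ be a radially non-increasing cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. Set
\[
\Phi=\log\frac{M+h}{M+h-U},\qquad J(t)=\int\Phi\,\eta^2V .
\]
Then $0\leq\Phi\leq2N$, $\Phi''=(\Phi')^2$ and $\Phi^2/\Phi'\leq C$. Thus (\ref{M}) and Young's inequality give
\begin{equation}\label{log}
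J'+c\int\eta^2\big(|\p\Phi|^2+\Phi'|\p Q|^2\big)\leq C .
\end{equation}
Since $\Phi\geq N/2$ where $U>M-2h$, (\ref{compare}) gives $J(t_*)\geq2c_1N$. For $N$ large, (\ref{log}) now implies that $J(t)\geq c_1N$ for all $t\leq t_*$. It also implies
\begin{equation}\label{log2}
\iint\eta^2\big(|\p\Phi|^2+\Phi'|\p Q|^2\big)\leq CN .
\end{equation}

The region $\{\eta\leq\eta_0\}$ contributes at most $C\eta_0^2N$ to $J$. Choose $\eta_0\in(0,1)$ so that this is at most $c_1N/2$, and let $B'$ be the ball $\{\eta>\eta_0\}$. By (\ref{compare}), the average of $\Phi$ over $B'$ is at least $2c_2N$ at each time $t\leq t_*$. The Poincar\'e inequality on $B'$ and (\ref{log2}) show that the set
\[
\Sigma=\{(x,t)\in B_{1/2}\times[-1,t_*]:\ \Phi<c_2N\}
\]
has measure at most $C_\rho/N$.

On the rest of $B_{1/2}\times[-1,t_*]$ we have $\Phi'\geq c\exp(c_2N)$. So (\ref{log2}) bounds the integral of $|\p Q|^2$ there by $CN\exp(-c_2N)$. On all of $B_{1/2}\times[-1,0]$, this integral is at most $C$, by (\ref{energy}). The Cauchy--Schwarz inequality gives
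\[
\int_{-1}^0\int_{B_{1/2}}|\p Q|\leq C\big(N\exp(-c_2N)\big)^{1/2}+C\big(C_\rho/N+\rho^\beta\big)^{1/2}.
\]
This is at most $\delta$ for suitable $\rho$ and $N$. \qed

\subsection{Proof of Proposition \ref{cont}}

Let $\delta>0$ be small, and take $\rho,h$ from Lemma \ref{small}. By (\ref{nest}), there is $\rho_1<\rho$ such that $Z_{\rho_1r}\subset Z''_{\rho r}$ for all $r\leq r_0$. The suprema of $U$ over the cylinders $Z_{\rho_1^kr_0}$ form a non-increasing sequence in $[1,C]$. So two consecutive ones differ by at most $h$, for some $k\leq C/h$. Lemma \ref{small} applies with $r=\rho_1^kr_0$, and we normalize $Z_r$.

There is a time $t'\in[-1,-\frac12]$ at which $\int_{B_{1/2}}|\p Q|\leq2\delta$. By the Poincar\'e inequality, $Q(\cdot,t')$ takes a value $P\in{\cal K}$ for which
\[
\int_{B_{1/2}}|Q(\cdot,t')-P|\leq C\delta .
\]
Set $w=U_P-1$ for this $P$, so that $w\simeq|Q-P|^2$. By (\ref{compare}), $\int_{B_{1/2}}wV\leq C\delta^\gamma$ at time $t'$.

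Now use (\ref{M}) with $\Phi(u)=u-1$, and with a cutoff $\eta$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. This gives
\[
\frac d{dt}\int w\eta^2V\leq C\int_{B_{1/2}}|\p Q| .
\]
Hence $\int_{B_{1/4}}wV\leq C\delta^\gamma$ for all $t\in[-\frac12,0]$. By (\ref{compare}) and Lemma \ref{sup}, we conclude that $w^2\leq C\delta^{\gamma^2}$ on $Z_r''$. For $\delta$ small, this implies $|Q-P|\leq\e$ on $Z_r''$.

Finally, $r\geq\rho_1^{C/h}r_0$ and $V_r\geq c$. So $Z_r''$ contains a cylinder of the required form, with $r_*$ independent of $(x_0,t_0)$.

\section{Long-time existence and convergence}

\subsection{Proof of Theorem \ref{Th1}, Part (c)}

Suppose that $T<\infty$ and that $|\om(t)|_{g(0)}$ is bounded. By (\ref{frame}) and equivariance, the tensor $g\otimes\mu$ is a universal cubic polynomial in $\om$. Since $\mu$ is non-decreasing, we get $g(t)\leq Cg(0)$ and $\det g(t)\geq\det g(0)$. We are therefore in Case I.

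Let $\e>0$. By Proposition \ref{cont}, there is a small $r>0$ such that $Q(\cdot,t)$ has oscillation at most $\e$ on all balls of radius $r$, for all $t\in[T/2,T)$. For $t_2$ close to $T$, let $u\geq0$ be the solution of
\[
Lu=E\quad\text{on }X\times[t_2,T),\qquad u(\cdot,t_2)=0 .
\]
Fix $x_0$, and let $P=Q(x_0,t_2)$. Since $L(u+\psi_P)\leq-2E$, the function $U=\exp(u+\psi_P)$ satisfies (\ref{U}), with a constant independent of $t_2$. At time $t_2$, it is at most $k=\exp(C\e^2)$ on $B_r(x_0)$.

Extend $w=(U-k)_+$ by zero to $t<t_2$ on this ball. Lemma \ref{sup} applies on the cylinder $Z_r$ based at $(x_0,t_0)$, for any $t_0\in[t_2,T)$. It gives $w(x_0,t_0)^2\leq C(T-t_2)/r^2$. Hence
\[
u\leq C\e^2+Cr^{-1}\sqrt{T-t_2}\qquad\text{on }X\times[t_2,T).
\]
Choosing first $\e$ and then $t_2$, we can arrange that $u\leq1/(2K)$.

Let $E^*$ be the maximum of $E$ on $X\times[t_2,t_3]$, where $t_3<T$. By (\ref{bochner}), we have $L(E-KE^*u)\leq0$ there. Thus $E^*\leq\max_XE(\cdot,t_2)+\frac12E^*$. So $E$ is bounded up to time $T$, which contradicts (F2).

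\subsection{Proof of Theorem \ref{Th2}}

We are in Case II. After a constant change, we may assume that
\begin{equation}\label{gram}
\int_XQ\,\mu=v_0I
\end{equation}
for some $v_0>0$. The left hand side depends only on the cohomology classes of the $\om_i$, so it is independent of time. Fix $t_1\in(0,T)$.

\medskip
{\bf The gradient estimate.} Let $t_0\geq t_1$. By Proposition \ref{cont}, on a cylinder of fixed size below $(x_0,t_0)$ we have $Q\leq(1+\e_0)P$, for some constant matrix $P\in{\cal K}$. Apply Lemma \ref{bern} after changing $P$ to $I$. We obtain a function $W\simeq E$ with $LW\leq-cW^2$ on this cylinder.

Let $\zeta(x,t)$ be a cutoff which equals $1$ at $(x_0,t_0)$ and vanishes near the parabolic boundary. By (\ref{Lx}) and $V\geq c$, we have $|L\zeta|+|\na\zeta|^2\leq C$. At a positive maximum of $\zeta^2W$,
\[
0\leq\zeta^2LW+2\zeta WL\zeta+6W|\na\zeta|^2\leq-c\,\zeta^2W^2+CW .
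\]
Therefore $E\leq C$ on $X\times[t_1,T)$. By (F2), $T=\infty$. All the constants above are independent of $t_0$, so this bound holds on $[t_1,\infty)$.

\medskip
{\bf Higher order estimates.} We now have $|\p Q|^2\leq CV$. By Lemma \ref{weight}, $\p Q$ is bounded in $L^{2\nu}$ at each time, and $2\nu>3$. Write (\ref{adjoint}) as
\begin{equation}\label{divV}
\p_i\big(Q_{ij}\p_jV+(\p_jQ_{ij})V\big)=0 .
\end{equation}
The local boundedness theorem for divergence form equations with lower order coefficients in $L^s$, $s>3$ \cite{St}, gives $V\leq C$. Thus $Q$ is uniformly Lipschitz in $x$. By the De Giorgi--Nash theorem, $V$ is uniformly H\"older in $x$.

By (\ref{evQ}) and (\ref{Lx}),
\begin{equation}\label{parab}
Q_t-V^{-1}Q_{kl}\p_k\p_lQ=V^{-1}{\cal B}(Q;\p Q),
\end{equation}
where ${\cal B}$ is smooth in $Q$ and quadratic in $\p Q$. The leading coefficients are uniformly elliptic, and continuous in $x$ uniformly in $t$. This suffices for the interior $W^{2,1}_s$ estimates, for all $1<s<\infty$ \cite{Kr}.

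It follows that, for $k=1$ and some $\alpha\in(0,1)$, $Q(\cdot,t)$ is bounded in $C^{k,\alpha}$, and $\p^{k+1}Q$ is bounded in every $L^s$ on time intervals of fixed length. Suppose that this holds for some $k\geq1$. The Schauder estimates for (\ref{divV}) \cite{GT} then bound $V(\cdot,t)$ in $C^{k,\alpha}$. Differentiating (\ref{parab}) $k$ times in $x$ and applying the $W^{2,1}_s$ estimates gives the same statement for $k+1$, after an arbitrarily short delay. So all $x$-derivatives of $Q$ and $V$ are bounded on $[2t_1,\infty)$.

\medskip
{\bf Convergence.} By (\ref{total}), $\int|\p Q|^2dx\to0$ along some sequence of times tending to infinity. Along a subsequence, $Q$ converges uniformly to a constant matrix of determinant $1$. By (\ref{gram}), this matrix is $I$. Theorem \ref{Th1}(a) then shows that $Q\to I$ uniformly as $t\to\infty$.

Let $f=\tr Q-3\simeq|Q-I|^2$, and set
\[
{\cal D}(t)=\int_Xf\,\mu=3v_0-3\,{\rm Vol}(X,g(t)).
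\]
For large $t$, (\ref{Lf}) and (\ref{evmu}) give ${\cal D}'\leq-\frac14\int E\mu$. By (\ref{gram}), the mean value of $Q$ is $(1+O({\cal D}))I$. Since $V\simeq1$, the Poincar\'e inequality on $\R^3/\Gamma$ gives
\[
{\cal D}\leq C\int_XE\mu+C{\cal D}^2 .
\]
As ${\cal D}\to0$, we conclude that ${\cal D}$ decays exponentially. By interpolation, so do all $x$-derivatives of $Q-I$.

In the coframe $(\theta,dx^i)$, the coefficients of $g$, $g^{-1}$, $\om$ and $d\theta$ are bounded together with all their derivatives. Hence $\tau$ decays exponentially, together with all its covariant derivatives, and the same is true of $\p_t\om$ and $\p_tg$. Integrating in time as in \cite{Ha}, the metrics $g(t)$ are uniformly equivalent, and $g(t)$ and $\om(t)$ converge exponentially in every $C^k$ norm on $X$.

The limit is an invariant hypersymplectic triple with $Q=I$, cohomologous to $\om(0)$. For this triple, (\ref{adjoint}) says that $V$ is harmonic on the torus. So $V$ is constant, $d\theta=0$, and the metric is flat. This proves Theorem \ref{Th2}.

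\section{Remarks}

(1) {\bf The Laplacian flow}

\medskip
A hypersymplectic triple defines the closed $G_2$-structure
\[
\varphi=dy^1\wedge dy^2\wedge dy^3-\sum_idy^i\wedge\om_i
\]
on $T^3\times X$, and (\ref{flow}) is the Laplacian flow of $\varphi$. Theorem \ref{Th2} thus gives long-time existence and convergence of the Laplacian flow for every structure of this form with one additional circle symmetry. These structures can be arbitrarily far from torsion-free, and their coefficients depend on three variables.

\bigskip
\noindent(2) {\bf Triples without symmetry}

\medskip
Theorem \ref{Th1}(a) and Lemma \ref{convex} hold for every triple. The symmetry was used to obtain Sobolev, Poincar\'e and doubling inequalities at all scales, together with cutoff functions. We do not know such inequalities for a general hypersymplectic metric with $Q$ bounded, and this is where our argument stops in the general case. We have also not proved convergence under the hypothesis of Theorem \ref{Th1}(b), where the estimate on $E$ gives no direct control of the diameter.

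\end{document}
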